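\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\TR}{\mathrm{TRIBES}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{Robust Approximation at Unbounded Arity:\\ The Boolean Classification}
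\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For finite constraint languages, robust approximability is governed by
bounded width. At unbounded arity, Zwick gave a robust algorithm for Horn
clauses, whereas Benedetto Proen\c{c}a, Encz and Mastrolilli showed that,
under the Unique Games Conjecture (UGC), Majority-closed linear constraints
admit none. We determine exactly which Boolean languages, finite or
infinite, admit a robust guarantee independent of the arity. Apart from
trivial languages and up to duality, there are three types, each defined by
a closure property and at most two families of excluded minors. Every such
language has a polynomial-time algorithm with loss $O(1/\log(1/\eps))$ on
$(1-\eps)$-satisfiable instances. In particular, the factor
$\log\log(1/\eps)$ in Zwick's bound can be removed. We also identify the
languages with polynomial loss; under UGC the logarithmic rate is optimal
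for the rest. For every language outside the three types, UGC implies that
a constant loss is NP-hard to avoid, however small $\eps$ is.

The main algorithm rests on a threshold theorem for monotone families that
exclude a tribes minor. If such a family supports a distribution with
marginals $u_i$, then independent sampling with probabilities $Cu_i^a$
is likely to produce a member, where $C$ and $a$ depend only on the excluded
minor. The lower bounds use three integrality gaps, obtained from
Grothendieck's inequality, pairwise independence, and reverse
hypercontractivity.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

An algorithm for a Constraint Satisfaction Problem (CSP) is robust if, on
instances where all but an $\eps$ fraction of the constraints can be
satisfied, it violates at most a $g(\eps)$ fraction, with $g(\eps)\to0$.
Zwick introduced this notion and treated the finite Boolean
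languages~\cite{Zwick}. Barto and Kozik proved that a finite language over
any finite domain has a robust algorithm when it has bounded
width~\cite{BK}; in all other cases the task is NP-hard~\cite{Hastad,DK}.
The function $g$ in these theorems depends on the language and hence on
its arity. The same is true of the recent bounds for promise
templates~\cite{BCGPZ}.

Clauses, cardinality constraints and knapsack inequalities come in all
arities, so one would like a single $g$ for an infinite language. Zwick
achieved this for Horn clauses, with loss
$O(\log\log(1/\eps)/\log(1/\eps))$. Benedetto Proen\c{c}a, Encz and
Mastrolilli~\cite{BEM} asked how far that example extends. They proved that
Majority-closed linear constraints of arity $r$ have optimal loss
$\Theta(\sqrt{\eps\log r})$ under UGC, in an explicit range, so bounded
width no longer suffices. This leaves open which languages do have an
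arity-independent guarantee. We answer this question for all Boolean
languages.

\paragraph{The classification.}
A minor of a relation is obtained by identifying variables, substituting
constants and projecting. Set aside the languages satisfied by a constant
assignment. Theorem~\ref{thm:main} shows that a language has an
arity-independent guarantee if, possibly after exchanging $0$ and $1$, it
satisfies one row of the following table for some $k$. Under UGC and
$\mathrm{NP}\not\subseteq\mathrm{BPP}$, no other language has one.
\begin{center}\small
\begin{tabular}{@{}lllp{5.6cm}@{}}
\toprule
Type & Closed under & Excluded minors & Example of a language\\
\midrule
Threshold & $\wedge$ & $\NAND_k$, $k$-ladders &
Horn 3-clauses, conjunctions of literals, all-equal relations,
independent sets of graphs\\
Sampling & $\wedge$ & $\AND_k$, $\TR_k$ &
all Horn clauses and all packing inequalities\\
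Majority & majority & $k$-stars &
2-clauses, conjunctions of literals, at-most-one constraints\\
\bottomrule
\end{tabular}
\end{center}
The five patterns are specified in Definition~\ref{def:patterns}. A finite
language excludes all of them for large $k$, and the table then reduces to
the known list of Horn, dual Horn and bijunctive languages. Our algorithms
are unconditional. A proof of UGC has been announced~\cite{OpenAI}; we keep
the hypothesis visible wherever it is used.

\paragraph{The optimal loss.}
Whenever an arity-independent guarantee exists, one can take
\[
 g(\eps)=O\!\left(\frac1{\log(1/\eps)}\right).
\]
This improves Zwick's bound for Horn clauses of unbounded length, and it
matches the lower bound of Guruswami and Zhou for clauses of length
three~\cite{GZ}. We further show that the loss is polynomial in $\eps$
unless the language can define Horn 3-clauses or their duals. Thus a
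nontrivial Boolean language has polynomial loss, or loss
$\Theta(1/\log(1/\eps))$, or no arity-independent guarantee.

\paragraph{Width does not locate the barrier.}
The hard predicates of~\cite{BEM} are stars, so the qualitative barrier
found there is one case of the theorem. Other cases occur at width one,
even for linear inequalities, while some width-two languages of unbounded
arity have loss $O(\sqrt\eps)$. No nontrivial closure property suffices by
itself (Corollary~\ref{cor:clones}). Forbidden patterns inside a single
constraint play a comparable role in the parameterized classification of
Kim--Kratsch--Pilipczuk--Wahlstr\"om~\cite{KKPW}, which concerns finite
languages.

\paragraph{The algorithms and their combinatorial foundation.}
All three types are handled by rounding one linear program. For the Horn
types we use Zwick's idea of rounding at a random scale. The majority type
is reduced to the 2-SAT algorithm of
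Charikar--Makarychev--Makarychev~\cite{CMM}.

The sampling type is the difficult case. A single constraint may contain
exponentially many clauses, all of which must survive independent rounding.
We prove that excluding one tribes minor is enough for this
(Theorem~\ref{thm:threshold}). The statement resembles the threshold
theorem of Frankston--Kahn--Narayanan--Park~\cite{FKNP}, and its proof uses
sampling in rounds, as do that paper and the sunflower bound of
Alweiss--Lovett--Wu--Zhang~\cite{ALWZ}. Those results apply to all monotone
families, use joint inclusion probabilities of all orders, and lose a
logarithm of the size of the minimal sets. Ours uses only one-element
marginals and is independent of that size.

\paragraph{The lower bounds.}
We use Raghavendra's gap-to-hardness theorem~\cite{Rag}. Our first gap
applies to any two disjoint relations that can be coupled so that each
coordinate rarely differs. It covers ladders and the pair
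$\AND_k,\NAND_k$. Hardness for that pair is essentially the known hardness
of agnostically learning monomials~\cite{FGKP}, for which matching moments
were used in~\cite{FGRW}. The gap for tribes uses pairwise independence, as
in Austrin--Mossel~\cite{AM}. The gap for stars adapts the construction
of~\cite{BEM} to arbitrary one-sided stars; related constructions appear
in~\cite{LRV,GL}.

\paragraph{Organization.}
Part~\ref{part:one} proves the classification from one combinatorial input.
Section~\ref{sec:setup} defines the three types, and
Section~\ref{sec:lp} states the relaxation and that input.
Section~\ref{sec:rounding} gives the algorithms,
Section~\ref{sec:hardness} the gaps, and Section~\ref{sec:combined} the
combined theorem. Part~\ref{part:two} proves the input.
Section~\ref{sec:sunflowers} treats disjoint sets,
Section~\ref{sec:threshold} arbitrary distributions, and
Section~\ref{sec:horn} the passage to Horn relations.

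\clearpage
\part{Robust algorithms and matching hardness}\label{part:one}

\section{Languages, minors and conventions}\label{sec:setup}

A \emph{language} $\Gamma$ is any set of nonempty Boolean relations. A
constraint applies one of them to a tuple of variables, with repetitions
allowed. Constraint $j$ has a variable set $V_j\subseteq[n]$, a set
$R_j\subseteq\{0,1\}^{V_j}$ of satisfying assignments, and a positive
rational weight $w_j$, where $\sum_jw_j=1$. The \emph{loss} of an
assignment is its violated weight, and $\OPT$ is the largest satisfiable
weight.

The algorithms accept any encoding that permits linear optimization over
each $R_j$ in polynomial time. Tables, clauses and linear inequalities with
unary coefficients all qualify; Remark~\ref{rem:binary} covers binary
coefficients. The lower bounds use finite sublanguages and do not depend on
the encoding.

\begin{definition}
A language $\Gamma$ has \emph{uniform loss} $g$ if a single randomized
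polynomial-time algorithm, which is not given $\eps\in(0,1/2]$, has
expected loss at most $g(\eps)$ whenever $\OPT\ge1-\eps$. It has an
\emph{arity barrier} if there is $\gamma>0$ such that, for every small
$\eps>0$, distinguishing $\OPT\ge1-\eps$ from $\OPT\le1-\gamma$ is NP-hard
over some finite subset of $\Gamma$.
\end{definition}

The \emph{dual} of a language exchanges $0$ and $1$. A language is
\emph{trivial} if all its relations contain the all-zero tuple, or all
contain the all-one tuple. It is \emph{Horn}, \emph{implicative} or
\emph{bijunctive} if its relations are closed under the coordinatewise
operation $x\wedge y$, $x\wedge(y\vee z)$ or majority, respectively.
Implicative languages are Horn.

A \emph{minor} of $R$ is a relation
$R'(x)=\exists z\,R(t_1,\dots,t_r)$, where each $t_i$ is a constant or one
of the variables in the tuples $x,z$. Write $\Gamma^*$ for the set of
nonempty minors of members of $\Gamma$. Minors of minors are minors, and
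the three closure properties pass to minors. Every nonempty $R_j$ belongs
to $\Gamma^*$.

\begin{definition}[Patterns and types]\label{def:patterns}
Let $\AND_k=\{1^k\}$ and $\NAND_k=\{0,1\}^k\setminus\{1^k\}$. Let $\TR_k$
be the set of Boolean $k\times k$ matrices with an all-zero row. A
\emph{$k$-ladder} is a relation of arity $2k$ that contains $1^i0^{2k-i}$
exactly when $i$ is even. A \emph{$k$-star} is a relation of arity $k+1$
that contains a tuple $\ba$ and its complement, and in which no other tuple
agrees with $\ba$ in the first coordinate. A language $\Gamma$ has
\begin{enumerate}[label=(\roman*)]
\item \emph{threshold type} if it is Horn and, for some $k$, $\Gamma^*$
contains neither $\NAND_k$ nor a $k$-ladder;
\item \emph{sampling type} if it is Horn and, for some $k$, $\Gamma^*$
contains neither $\AND_k$ nor $\TR_k$;
\item \emph{majority type} if it is bijunctive and, for some $k$,
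$\Gamma^*$ contains no $k$-star.
\end{enumerate}
\end{definition}

Throughout, $k$ is the size of a pattern, not a bound on the arity.
Implicit constants in upper bounds depend only on $k$.

We identify an assignment with its set of true variables. For a Horn
relation $R\subseteq\{0,1\}^V$, call $X\subseteq V$ \emph{consistent} if
some member of $R$ contains it. There is then a least such member $\cl(X)$,
and we put $\partial X=\cl(X)\setminus X$. For inconsistent $X$ put
$\partial X=\varnothing$. Thus $X\in R$ exactly when $X$ is consistent and
$\partial X=\varnothing$.

\begin{lemma}[Closures under excluded minors]\label{lem:closure}
Let $R$ be a nonempty Horn relation.
\begin{enumerate}[label=(\alph*)]
\item If $R$ has no $\NAND_k$ minor, every inconsistent set has an
inconsistent subset of size less than $k$. Moreover, every
$y\in\partial X$ lies in $\cl(X')$ for some $X'\subseteq X$ with $|X'|<k$.
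\item If $R$ has no $k$-ladder minor, there are no consistent sets
$Z_0,\dots,Z_k\notin R$ with $\cl(Z_{i-1})\subseteq Z_i$ for all
$i\in[k]$.
\item If $R$ has no $\AND_k$ minor, every chain
$X_1\subseteq\dots\subseteq X_m$ satisfies $|\bigcup_i\partial X_i|<k$.
\item If $R$ is implicative, every $y\in\partial X$ lies in $\cl(X')$ for
some $X'\subseteq X$ with $|X'|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The projection of $R$ to a minimal inconsistent set $A$ contains every
$A\setminus\{i\}$ and is closed under intersection. It is therefore
$\NAND_{|A|}$, so $|A|<k$. For the second assertion substitute $0$ for $y$.
If the resulting minor is empty, take $X'=\varnothing$. Otherwise $X$ is
inconsistent for that minor, and the first assertion applies.

(b) The sets
$\cl(Z_0)\subseteq Z_1\subseteq\cl(Z_1)\subseteq\dots\subseteq\cl(Z_k)$
lie alternately inside and outside $R$. Substitute $1$ on the first set,
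$0$ outside the last, and one variable on each of the $2k$ successive
differences. The result is a $k$-ladder.

(c) We may discard the inconsistent $X_i$. Put $Y=\bigcup_i\partial X_i$
and $Z=X_m\setminus Y$. An element of $X_i\cap Y$ lies in $\partial X_h$
for some $h<i$. By induction on $i$, we get $X_i\subseteq\cl(Z)$ and hence
$\cl(X_i)\subseteq\cl(Z)$. So $Y\subseteq\partial Z$. Substituting $1$ on
$Z$ and projecting to $k$ elements of $Y$ would give $\AND_k$.

(d) If $A\cup B$ is consistent, then
$\cl(A)\cup\cl(B)=\cl(A\cup B)\cap(\cl(A)\cup\cl(B))\in R$.
Thus $\cl(A\cup B)=\cl(A)\cup\cl(B)$, and the claim follows by induction.
\end{proof}

\section{From a linear relaxation to robust approximation}\label{sec:lp}

The relaxation has a vector $q\in[0,1]^n$ and, for every nonempty $R_j$, a
distribution $\mu_j$ on $R_j$. It minimizes
\begin{equation}\label{eq:lp}
 \delta=\sum_jw_je_j\qquad\text{subject to}\qquad
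 \Bigl|q_i-\Pr_{\mu_j}[x_i=0]\Bigr|\le e_j\quad(i\in V_j),
\end{equation}
where $e_j=1$ if $R_j$ is empty. An assignment of loss $\eps$ gives a
solution with $\delta\le\eps$, by taking $e_j=1$ on its violated
constraints. Only the marginals of $\mu_j$ occur in~\eqref{eq:lp}, and they
describe a point in the convex hull of $R_j$. By the equivalence of
optimization and separation~\cite{GLS}, optimal rational $q$ and $e$ are
computable in polynomial time. The roundings use only $q$ and $e$, and work
for any feasible solution.

\begin{remark}[Inequalities with binary coefficients]\label{rem:binary}
In the input model of~\cite{BEM}, optimization over $R_j$ is a knapsack
problem. For an objective of $\ell_1$-norm at most one, rounding and
dynamic programming solve it within $\eta/2$ in time polynomial in the
input and $1/\eta$. Let $q^j$ be the vector of probabilities
in~\eqref{eq:lp}. Apart from the empty constraints, the relaxation is the
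zero-sum game with payoff $\sum_jw_j\langle v_j,q|_{V_j}-q^j\rangle$, where
$\|v_j\|_1\le1$. Multiplicative weights on each $v_j$, played against these
approximate best responses~\cite{AHK}, give a feasible solution with
$\delta\le\eps+\eta$. All our upper bounds therefore hold in this model
with $\eps+\eta$ in place of $\eps$, in time polynomial in the input and
$1/\eta$.
\end{remark}

The next statement is the only result from Part~\ref{part:two} used in this
part. It is proved in Section~\ref{sec:horn}.

\begin{theorem}[Combinatorial input to rounding]\label{thm:input}
For every $k$ there are $C\ge1$ and a rational $a\in(0,1]$ with the
following property. Let $R\subseteq\{0,1\}^V$ be Horn, with neither
$\AND_k$ nor $\TR_k$ as a minor. Suppose some distribution on $R$ has
$\Pr[x_i=0]\le u_i$ for all $i$. Let $\lambda>0$, and delete each $i$ from
$V$ independently with probability at least $\min\{1,\lambda u_i^a\}$. Then
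the remaining set is inconsistent with probability at most $C/\lambda$.
\end{theorem}

\section{Rounding without dependence on the arity}\label{sec:rounding}

The first three subsections concern Horn languages and share some notation.
If $\delta=0$, the set $\{i:q_i=0\}$ satisfies every constraint, because
its restriction to $V_j$ is the intersection of the support of $\mu_j$.
Otherwise let $\sigma$ be the integer power of two with
$\sqrt\delta\le\sigma<2\sqrt\delta$. We may assume that $\sigma$ is smaller
than any constant depending on $k$. Call constraint $j$ \emph{good} if
$e_j\le\sigma$. The other constraints have total weight at most
$\delta/\sigma\le\sigma$. When we analyze a good constraint, all sets are
tacitly intersected with $V_j$, and closures refer to $R_j$.

\subsection{Threshold rounding}

\begin{theorem}[Threshold type]\label{thm:T}
A language of threshold type has uniform loss $O(1/\log(1/\eps))$.
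\end{theorem}
\begin{proof}
Let $L=\log_2(1/\sigma)$ and return the best of the sets
$X_s=\{i:q_i<2^{-s}\}$, $s\in[L]$. Fix a good constraint, put
$h=\lceil\log_2(2k)\rceil$, and let $h<s\le L$. Every $i\in X_s$ is false
under $\mu_j$ with probability less than $2^{1-s}$. Any fewer than $k$ of
them are thus simultaneously true with positive probability. By
Lemma~\ref{lem:closure}(a), $X_s$ is consistent, and each
$y\in\partial X_s$ satisfies
\[
 q_y\le\sigma+(k-1)2^{1-s}<2^{h-s}.
\]
Hence $\cl(X_s)\subseteq X_{s-h}$. By Lemma~\ref{lem:closure}(b), each
residue class modulo $h$ contains at most $k$ values $s>h$ with
$X_s\notin R_j$. The average loss over $s$ is therefore at most
$\sigma+(k+1)h/L$.
\end{proof}

\subsection{Independent rounding along a chain of scales}

\begin{theorem}[Sampling type]\label{thm:S}
A language of sampling type has uniform loss $O(1/\log(1/\eps))$.
\end{theorem}

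Take $a,C$ from Theorem~\ref{thm:input}. Let $r_i$ be the integer power of
two with $(q_i+\sigma)^a\le r_i<2(q_i+\sigma)^a$. Draw independent uniform
$U_i\in(0,1]$ and set
\begin{equation}\label{eq:chain}
 X_s=\{i:U_i>2^sr_i\}\quad(s\ge0),\qquad
 L=\Bigl\lfloor a\log_2\frac1{4\sigma}\Bigr\rfloor-1.
\end{equation}
The algorithm returns the best of $X_1,\dots,X_L$. All comparisons are with
powers of two, so $\log_2(1/\sigma)$ random bits per variable suffice.

By Lemma~\ref{lem:closure}(c), the random set
$Y=\bigcup_{s\ge0}\partial X_s$ associated with a constraint has fewer than
$k$ elements. The key estimate is that each of them causes a violation at
only a constant expected number of scales.

\begin{lemma}[Duration of a violation]\label{lem:duration}
For every good constraint $j$ and every $y\in V_j$,
\[
 \sum_{s=1}^L\Pr[y\in\partial X_s]\le(3+8C)\Pr[y\in Y].
\]
\end{lemma}
\begin{proof}
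Let $s_y$ be the least $s\ge0$ with $2^sr_y\ge1$.

\emph{Scales $s<s_y$.} Condition on all $U_i$ with $i\ne y$. This
determines the set $A$ of those $s<s_y$ for which
$y\in\partial(X_s\setminus\{y\})$. For $s<s_y$, we have $y\in\partial X_s$
exactly when $s\in A$ and $U_y\le2^sr_y$. The conditional probabilities sum
to $\sum_{s\in A}2^sr_y$, which is at most twice its largest term. That
term is at most the conditional probability that $y\in Y$. These scales
therefore contribute at most $2\Pr[y\in Y]$.

\emph{Scales $s\ge s_y$.} We may assume $s_y\le L$. Then
$(q_y+\sigma)^a>r_y/2\ge2^{-L-1}\ge(4\sigma)^a$, so
\[
 \Pr_{\mu_j}[x_y=0]\ge q_y-\sigma\ge\tfrac12(q_y+\sigma).
\]
Let $R'$ be the minor of $R_j$ obtained by substituting $0$ for $y$.
Conditioning $\mu_j$ on $x_y=0$ gives a distribution on $R'$ under which
$x_i=0$ has probability at most
\[
 u_i=\frac{2(q_i+\sigma)}{q_y+\sigma},\qquad\text{and}\qquad
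 u_i^a\le\frac{4r_i}{r_y}.
\]
Let $\tau$ be the least $s\ge s_y$ for which $X_s$ is consistent for $R_j$.
It exists because $X_s$ is eventually empty. Condition on $\tau$ and
$X_0,\dots,X_\tau$. The $U_i$ with $i\in X_\tau$ are then independent and
uniform on $(2^\tau r_i,1]$. For $t\ge1$, each $i\ne y$ is thus absent from
$X_{\tau+t}$ independently, with probability at least
\[
 \min\{1,(2^{\tau+t}-2^\tau)r_i\}
 \ge\min\{1,2^{t-1}r_i/r_y\}\ge\min\{1,2^{t-3}u_i^a\}.
\]
If $y\in\partial X_{\tau+t}$, then $X_{\tau+t}$ is inconsistent for $R'$.
By Theorem~\ref{thm:input}, this has conditional probability at most
$8C2^{-t}$. Moreover, $y\in\partial X_{\tau+t}$ implies
$y\in\partial X_\tau$, since $X_{\tau+t}\subseteq X_\tau$ and
$y\notin X_\tau$. For $s_y\le s<\tau$ the set $\partial X_s$ is empty by
convention. Altogether these scales contribute at most
$(1+8C)\Pr[y\in\partial X_\tau]\le(1+8C)\Pr[y\in Y]$.
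\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Fix a good constraint. Theorem~\ref{thm:input}, with $u_i=q_i+\sigma$ and
$\lambda=2^s$, shows that $X_s$ is inconsistent with probability at most
$C2^{-s}$. Sum this over $s\ge1$, and sum Lemma~\ref{lem:duration} over
$y$. The expected number of $s\in[L]$ with $X_s\notin R_j$ is at most
$C+(3+8C)k$. The expected loss is therefore $\sigma+O(1/L)$.
\end{proof}

\subsection{Polynomial loss for implicative languages}

\begin{theorem}[Implicative languages]\label{thm:imp}
An implicative language of threshold or sampling type has uniform loss
$O(\eps^c)$ for some $c>0$ depending only on $k$.
\end{theorem}
\begin{proof}
Let $N$ be the power of two in $[\sigma^{-1/2},2\sigma^{-1/2})$. Put
$W_s=\{i:q_i\le2s\sigma\}$ and choose $s\in[N]$ uniformly. In a good
constraint, each member of $W_s$ is false under $\mu_j$ with probability at
most $5\sqrt\sigma$. If $y\in\cl(\{i\})$ then $q_y\le q_i+2\sigma$, and if
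$y\in\cl(\varnothing)$ then $q_y\le\sigma$. By Lemma~\ref{lem:closure}(d),
\begin{equation}\label{eq:step}
 \cl(X)\subseteq W_{s+1}\quad\text{for every consistent }X\subseteq W_s.
\end{equation}

For threshold type, return $W_s$. It is consistent by
Lemma~\ref{lem:closure}(a). By~\eqref{eq:step} and part~(b), at most $k$
values of $s$ violate the constraint. The expected loss is at most
$\sigma+k/N$.

For sampling type, let $\eta\le1/2$ be a power of two within a factor two
of $\sigma^{a/4}$. Let $D$ contain each variable independently with
probability $\eta$, and return $X_s=W_s\setminus D$. There are three ways
to violate a good constraint.

First, $X_s$ may be inconsistent. Apply Theorem~\ref{thm:input} with
$u_i=5\sqrt\sigma$ on $W_s$ and $u_i=1$ elsewhere. The probability is at
most $C(5\sqrt\sigma)^a/\eta$.

Second, $\partial X_s$ may contain some $y\notin W_s$. By~\eqref{eq:step},
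$y\in W_{s+1}\setminus W_s$, so $y$ determines $s$. For fixed $D$ the sets
$X_s$ form a chain, and Lemma~\ref{lem:closure}(c) leaves fewer than $k$
possible $y$. The probability is at most $k/N$.

Third, $\partial X_s$ may meet $W_s$. Call an element $y$ of a consistent
set $X$ \emph{redundant} if $y\in\cl(X\setminus\{y\})$. By part~(d), a
uniformly random subset $X'\subseteq X$ then has $y\in\partial X'$ with
probability at least $1/4$. By part~(c), $X$ has at most $4k$ redundant
elements. If $y\in\partial X_s\cap W_s$, then $y\in D$, and removing $y$
from $D$ turns $X_s$ into a consistent set in which $y$ is redundant. This
change multiplies the probability of $D$ by $(1-\eta)/\eta$. Hence
$\E|\partial X_s\cap W_s|\le4k\eta/(1-\eta)$.

The total expected loss is $O(\sigma^{a/4})=O(\delta^{a/8})$.
\end{proof}

\subsection{Bijunctive languages without large stars}

A \emph{conflict} of a relation is a pair of literals, on different
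coordinates, that are never both true in it. A bijunctive relation is
determined by its conflicts and its identically false literals~\cite{BP}.

\begin{lemma}[Few balanced conflicts]\label{lem:conflicts}
Let $R$ have no $k$-star minor, and let $\mu$ be a distribution on $R$. At
most $128k^2$ conflicts consist of two literals that each have probability
at least $1/4$ under $\mu$.
\end{lemma}
\begin{proof}
For $\ba,\bb\in R$, form a digraph on the coordinates where they differ.
Include the arc $i\to i'$ if the literals $x_i=a_i$ and $x_{i'}=b_{i'}$ are
in conflict. Then $x_i=a_i$ forces $x_{i'}=a_{i'}$, and $x_{i'}=b_{i'}$
forces $x_i=b_i$. So $k$ arcs with a common tail or a common head give a
$k$-star by projection. Among $2k$ vertex-disjoint arcs, some $k$ have the
same value of $\ba$ at their tails. Identifying those tails and projecting
again gives a $k$-star. A maximal set of disjoint arcs therefore covers
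fewer than $4k$ vertices, each incident with fewer than $2k$ arcs. The
digraph has at most $8k^2$ arcs.

Now draw $\ba,\bb$ independently from $\mu$. For each conflict
$\{\ell,\ell'\}$ counted in the lemma, $\ell(\ba)=\ell'(\bb)=1$ with
probability at least $1/16$. In that event $\ell(\bb)=\ell'(\ba)=0$, and
the conflict gives an arc. Distinct conflicts give distinct arcs. Taking
expectations proves the bound.
\end{proof}

\begin{theorem}[Majority type]\label{thm:M}
A language of majority type has uniform loss $O(\sqrt\eps)$.
\end{theorem}
\begin{proof}
Put $p(\neg x_i)=q_i$ and $p(x_i)=1-q_i$. Discard the constraints with
$e_j>1/12$, whose weight is at most $12\delta$. Call a conflict
$\{\ell,\ell'\}$ of a remaining constraint \emph{live} if
$p(\ell),p(\ell')\ge1/3$. By Lemma~\ref{lem:conflicts}, each constraint has
at most $K=128k^2$ live conflicts. Form a 2-SAT instance with a clause
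$\neg\ell\vee\neg\ell'$ of weight $w_j$ for each live conflict of
constraint $j$. Its total weight is at most $K$, and some assignment
violates weight at most $K\eps$. Weighted 2-SAT has uniform loss
$O(\sqrt\eps)$~\cite{CMM}; see~\cite[Theorem~5.4]{BEM} for a
finite-precision version. We thus find an assignment violating expected
clause weight $O(K\sqrt\eps)$.

Choose $\theta$ uniformly in $[1/3,1/2]$, and modify this assignment by
making false every literal with $p(\ell)<\theta$. No two such literals are
complementary. All identically false literals are now false, and all
conflicts that are not live are respected. A live conflict becomes newly
violated only if one of its literals, say $\ell$, is made true and the
other is not made false. This requires $1-p(\ell)<\theta\le p(\ell')$.
Since $p(\ell)+p(\ell')\le1+2e_j$, the probability is at most $12e_j$ for
each choice of $\ell$. The expected loss is at most
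$12\delta+24K\delta+O(K\sqrt\eps)$. There are only $O(n)$ distinct outcomes
of the choice of $\theta$, and we take the best.
\end{proof}

\section{Integrality gaps and UGC hardness}\label{sec:hardness}

\subsection{The basic SDP and the transfer of hardness}

When computing moments we write Boolean values as signs. A solution of the
\emph{basic SDP} consists of a positive semidefinite matrix $G$ with unit
diagonal, indexed by $0$ and the variables, and a local distribution on all
assignments of each scope. The first and second moments of each local
distribution must be the entries $G_{0i}$ and $G_{ii'}$. The value is the
weighted probability that the local distributions satisfy their
constraints.

Raghavendra~\cite[Theorem~1.1]{Rag} proved the following under UGC. If an
instance over a finite language has SDP value at least $c$ and
$\OPT\le s<c$, then for every small $\xi>0$ it is NP-hard to distinguish
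$\OPT\ge c-\xi$ from $\OPT\le s+\xi$ over that language. Say that a
language has a \emph{persistent gap} if, for some fixed $s<1$, it has
instances with $\OPT\le s$ and SDP value arbitrarily close to one. Under
UGC, a persistent gap implies an arity barrier.

Call a relation \emph{definable} from $\Gamma$ if it is an existentially
quantified conjunction of constraints over $\Gamma^*$. The next two lemmas
are standard gadget arguments (compare~\cite{DK}). We include them because
the constant must not depend on the minors used.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\Gamma$ be nontrivial, and let $\Delta$ be a finite set of relations
definable from it. There is $c\ge1$ such that instances over any finite
subset of $\Gamma^*\cup\Delta$ reduce in polynomial time to instances over
a finite subset of $\Gamma$, and an optimal loss $\ell$ becomes an optimal
loss in $[\ell/(6c),\ell]$. In particular, an arity barrier for
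$\Gamma^*\cup\Delta$ gives one for $\Gamma$.
\end{lemma}
\begin{proof}
Introduce two global variables $z_0,z_1$. For $\ba\in R\in\Gamma$, the
constraint $R(z_{a_1},\dots,z_{a_r})$ holds at $(z_0,z_1)=(0,1)$. By
nontriviality, one such constraint fails at $(0,0)$ and one fails at
$(1,1)$. A third fails at $(1,0)$, unless every relation of $\Gamma$ is
closed under complementation; in that case repeat the first. Give these
three constraints weight $1/6$ each.

Let $c\ge1$ bound the number of conjuncts in the definitions of $\Delta$.
Replace each input constraint of weight $w$ by exactly $c$ conjuncts of
weight $w/(2c)$, repeating conjuncts if necessary. Each conjunct is a minor
and so becomes one constraint over $\Gamma$, with fresh quantified
variables and with $z_0,z_1$ in place of the constants. An original
assignment extends without increasing its loss. Conversely, a new
assignment either loses $1/6$ or has $(z_0,z_1)=(0,1)$, possibly after a
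complementation that preserves its loss. In the latter case it loses at
least $\ell/(2c)$.
\end{proof}

\begin{lemma}[Definable relations]\label{lem:post}
Let $\Gamma$ be nontrivial.
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ is neither Horn nor dual Horn, then $x\ne y$ is
definable.
\item If it is also not bijunctive, then $x\oplus y\oplus z=0$ and
$x\oplus y\oplus z=1$ are definable.
\item If $\Gamma$ is Horn but not implicative, then all Horn clauses with
at most three literals are definable.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a tuple of a relation that omits the all-zero tuple. Substituting $x$
for its ones and $0$ for its zeros gives the minor $\{1\}$. Dually
$\{0\}\in\Gamma^*$. The operations preserving $\Gamma^*$ thus form an
idempotent clone. By Post's classification~\cite{Post}, an idempotent clone
containing neither $\wedge$ nor $\vee$ consists of self-dual operations,
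and these are affine if majority is also absent. An idempotent clone
containing $\wedge$ but not $x\wedge(y\vee z)$ consists of conjunctions. In
each case the clone preserves the listed relations. They therefore have
primitive positive definitions over $\Gamma^*$ and equality~\cite{Geiger}.
None of them has two coordinates that always agree, so the equalities can
be eliminated by substitution.
\end{proof}

\subsection{Disjoint relations with a close coupling}

We use Grothendieck's inequality in its dual form, with constant at most
two~\cite{Krivine}. For finitely many vectors $u_i,v_{i'}$ in the unit ball
of a real Hilbert space, there are jointly distributed signs
$\xi_i,\zeta_{i'}$ with
$\langle u_i,v_{i'}\rangle=2\,\E[\xi_i\zeta_{i'}]$.

\begin{lemma}[A gap with two constraints]\label{lem:two}
Let $R_1,R_2$ be disjoint relations of the same arity. Suppose that random
tuples $X\in R_1$ and $Y\in R_2$ satisfy $\Pr[X_i\ne Y_i]\le\kappa$ for
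every $i$. The instance consisting of $R_1(x)$ and $R_2(x)$, with equal
weights, has $\OPT=1/2$ and SDP value at least $1-8\sqrt\kappa$.
\end{lemma}
\begin{proof}
Add coordinates $X_0=Y_0=1$, and put $U=(X+Y)/2$ and $W=(X-Y)/2$. Then
$\E U_i^2\le1$ and $\E W_i^2\le\kappa$. Grothendieck's inequality in $L^2$
gives random sign vectors $\xi,\zeta$ with
$\E[UW^\top]=2\sqrt\kappa\,\E[\xi\zeta^\top]$. With $P=(\xi+\zeta)/2$ and
$Q=(\xi-\zeta)/2$,
\[
 \E[XX^\top-YY^\top]=2\,\E[UW^\top+WU^\top]
 =8\sqrt\kappa\,\E[PP^\top-QQ^\top].
\]
Replace the zero entries of $P$ and $Q$ by independent uniform signs, and
then multiply each vector by its coordinate $0$. This preserves the
off-diagonal second moments and gives sign vectors $P',Q'$ with
$P'_0=Q'_0=1$. Consequently
\[
 G:=\frac{\E[XX^\top]+8\sqrt\kappa\,\E[Q'Q'^\top]}{1+8\sqrt\kappa}
   =\frac{\E[YY^\top]+8\sqrt\kappa\,\E[P'P'^\top]}{1+8\sqrt\kappa}.
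\]
This matrix is positive semidefinite with unit diagonal. The two displayed
mixtures are local distributions for $R_1$ and $R_2$. Each satisfies its
relation with probability at least $1/(1+8\sqrt\kappa)$.
\end{proof}

\begin{proposition}[Conjunctions and ladders]\label{prop:ladder}
The language $\Gamma^*$ has a persistent gap if, for arbitrarily large $k$,
it contains both $\AND_k$ and $\NAND_k$, or contains a Horn $k$-ladder.
\end{proposition}
\begin{proof}
In the first case let $X=1^k$, and obtain $Y$ by changing a uniformly
random coordinate to zero. Lemma~\ref{lem:two} applies with $\kappa=1/k$.

Now let $R$ be a Horn $k$-ladder. In every tuple of $R$, the initial run of
ones has even length. Indeed, if its length $i$ were odd, intersecting with
$1^{i+1}0^{2k-i-1}$ would put $1^i0^{2k-i}$ in $R$. The minors
$R_1(x)=R(1,x,0)$ and $R_2(x)=R(x,0,0)$, of arity $2k-2$, are therefore
disjoint. Choose $i\in[k-1]$ uniformly. Let $X$ and $Y$ consist of $2i-1$
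and $2i$ ones, respectively, followed by zeros. Lemma~\ref{lem:two} applies
with $\kappa=1/(k-1)$.
\end{proof}

\subsection{Tribes and pairwise independence}

\begin{proposition}[Tribes]\label{prop:tribes}
If $\TR_k\in\Gamma^*$ for arbitrarily large $k$, then $\Gamma^*$ has a
persistent gap whenever $\Gamma$ is nontrivial.
\end{proposition}
\begin{proof}
Every nonempty downward closed relation is a minor of $\TR_k$ for large
$k$. For each of its tuples, use one row listing the variables that are
zero in that tuple, padded with the constant $0$. Fill the unused rows with
$1$. Also $\{1\}\in\Gamma^*$, as in Lemma~\ref{lem:post}.

Fix a prime $p$, and let $R$ be the conjunction of $m=2^{p+1}$ copies of
$\NAND_{p+1}$ on disjoint blocks. Index a block by the lines through the
origin of $\mathbb F_p^2$. Choose a uniform point and set to zero the
coordinates of the lines containing it. At least one coordinate is zero,
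each is zero with probability $1/p$, and they are pairwise independent.
Doing this independently in all blocks gives such a distribution on $R$.

On $n$ variables, spread weight $1/2$ uniformly over the constraints
$x_i=1$, and weight $1/2$ over all applications of $R$ to distinct
variables. The moment matrix of independent bits that vanish with
probability $1/p$ gives SDP value at least $1-1/(2p)$. An assignment with
at least $n/2$ zeros loses at least $1/4$. Any other assignment satisfies
at most a fraction $(1-2^{-p-1})^m+o(1)\le e^{-1}+o(1)$ of the
$R$-constraints as $n\to\infty$. Hence $\OPT\le3/4$ for large $n$.
\end{proof}

\subsection{One-sided stars on the cube}

A \emph{$\tau$-correlated copy} of $u\in\{\pm1\}^d$ flips each coordinate
independently with probability $(1-\tau)/2$. Reverse
hypercontractivity~\cite{MORSS} gives the following bound for $0<\tau<1$.
If $u$ is uniform, $v$ is such a copy, and $A,B$ have density at least
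$1/8$, then
\begin{equation}\label{eq:reverse}
 \Pr[u\in A,\ v\in B]\ge8^{-2/(1-\tau)}.
\end{equation}

\begin{proposition}[Stars]\label{prop:stars}
If $\Gamma^*$ contains $k$-stars for arbitrarily large $k$, then
$\Gamma^*\cup\{\ne\}$ has a persistent gap.
\end{proposition}
\begin{proof}
Fix a rational $\lambda\in(0,1)$ and put
\[
 \tau=\frac{1-3\lambda/4}{1-\lambda/2},\qquad
 \theta=\frac{(1-\lambda/2)^2}{1-3\lambda/4},\qquad
 \kappa=8^{-2/(1-\tau)},\qquad k=\lceil2/\kappa\rceil.
\]
Then $0<\tau<1$ and $1-\lambda\le\theta\le1$. By projecting a star with at
least $2k$ leaves, we obtain a $k$-star $R\in\Gamma^*$ whose distinguished
tuple is $(\omega\beta,\beta,\dots,\beta)$ for some signs $\omega,\beta$.
Choose $0<\zeta<\min\{1-\tau,\lambda/(k+1)^2\}$.

Draw $u_0\in\{\pm1\}^d$ uniformly, and let $u_1,\dots,u_k$ be independent
$\tau$-correlated copies of it. For $i<i'$, the quantity
$\langle u_i,u_{i'}\rangle/d$ has mean $\tau$ if $i=0$, and $\tau^2$
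otherwise. Let $\mathcal T$ be the event that all these quantities are
within $\zeta$ of their means. Take $d$ so large that
$\Pr[\mathcal T]\ge15/16$.

The instance has variables $z_u$ for $u\in\{\pm1\}^d$. Half its weight is
spread uniformly over the constraints $z_u\ne z_{-u}$. The other half is on
$R(z_{\omega u_0},z_{u_1},\dots,z_{u_k})$, with the above distribution
conditioned on $\mathcal T$. The weights are rational, and
$\zeta<1-\tau$ makes the variables of each scope distinct.

\emph{The SDP value.} Put $G_{0u}=0$ and
$G_{uv}=(1-\lambda)\theta\langle u,v\rangle/d$ for $u\ne v$. With unit
diagonal, this is a Gram matrix plus a nonnegative diagonal matrix. Each
disequality is violated with probability
$(1-(1-\lambda)\theta)/2\le\lambda$.

For a star, write the local assignment as $(\omega s_0,s_1,\dots,s_k)$ and
define a distribution $\nu$ as follows. The sign $s_0$ is uniform. With
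probability $1-\lambda$ all $s_i$ equal $s_0$, and $R$ is satisfied.
Otherwise each $s_i$ independently equals $s_0$ with probability $3/4$. The
correlations are $1-\lambda/2=\theta\tau$ between $s_0$ and a leaf, and
$1-3\lambda/4=\theta\tau^2$ between leaves. Hence the errors
$h_{ii'}=\theta\langle u_i,u_{i'}\rangle/d-\E_\nu[s_is_{i'}]$ have absolute
value at most $\zeta$. By the choice of $\zeta$,
\[
 1+\frac{1-\lambda}{\lambda}\sum_{i<i'}h_{ii'}s_is_{i'}
\]
is the density of a distribution $\nu'$ with respect to uniform signs. The
mixture $(1-\lambda)\nu+\lambda\nu'$ has zero means and exactly the
correlations required by $G$. The SDP value is at least $1-2\lambda$.

\emph{The integral value.} Fix an assignment. If one sign has density below
$3/8$, at least a quarter of the disequalities fail, and the loss is at
least $1/8$. Otherwise $B=\{u:z_u=-\beta\}$ has density at least $3/8$. Let
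$A=\{u:\Pr[u_1\in B\mid u_0=u]<\kappa\}$. By~\eqref{eq:reverse}, $A$ has
density less than $1/8$. Before conditioning on $\mathcal T$, we therefore
have $z_{\omega u_0}=\omega\beta$ and $u_0\notin A$ with probability at
least $1/4$. Given this, some leaf lies in $B$ with probability at least
$1-(1-\kappa)^k>3/4$, and the star is violated. After conditioning, the
violation probability is at least $3/16-1/16=1/8$. In both cases the loss
is at least $1/16$.
\end{proof}

\section{The combined classification theorem}\label{sec:combined}

Trivial languages are solved exactly by a constant assignment. The
following theorem covers all others.

\begin{theorem}[Arity-independent robustness of Boolean languages]
\label{thm:main}
Let $\Gamma$ be a nontrivial Boolean language, finite or infinite.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ has majority type, it has uniform loss $O(\sqrt\eps)$. If
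$\Gamma$ or its dual is implicative and has threshold or sampling type, it
has uniform loss $O(\eps^c)$ for some $c>0$.
\item Suppose that (i) does not apply, but $\Gamma$ or its dual has
threshold or sampling type. Then $\Gamma$ has uniform loss
$O(1/\log(1/\eps))$. Under UGC, for every small $\eps>0$ it is NP-hard over
a finite subset of $\Gamma$ to distinguish $\OPT\ge1-\eps$ from
$\OPT\le1-\Omega(1/\log(1/\eps))$.
\item In every other case, under UGC, $\Gamma$ has an arity barrier.
\end{enumerate}
\end{theorem}
\begin{proof}
Passing to the dual changes neither losses nor complexity. The upper bounds
are Theorems~\ref{thm:T}, \ref{thm:S}, \ref{thm:imp} and~\ref{thm:M}.

In (ii) we may assume that $\Gamma$ is Horn and not implicative. Guruswami
and Zhou~\cite{GZ} proved the stated hardness for Horn clauses with at most
three literals. Lemmas~\ref{lem:post}(c) and~\ref{lem:transfer} transfer it
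to $\Gamma$.

For (iii), suppose first that $\Gamma$ is Horn; the dual Horn case is
symmetric. For every $k$, the set $\Gamma^*$ contains $\NAND_k$ or a
$k$-ladder, and it also contains $\AND_k$ or $\TR_k$. Thus it contains
arbitrarily large Horn ladders, or arbitrarily large tribes, or both
$\AND_k$ and $\NAND_k$ for all large $k$. Proposition~\ref{prop:ladder}
or~\ref{prop:tribes} gives a persistent gap for $\Gamma^*$, and
Lemma~\ref{lem:transfer} gives the barrier.

Now suppose that $\Gamma$ is neither Horn nor dual Horn. If it is
bijunctive, then $\Gamma^*$ contains a $k$-star for every $k$. Apply
Proposition~\ref{prop:stars} with Lemmas~\ref{lem:post}(a)
and~\ref{lem:transfer}. If it is not bijunctive, three-variable linear
equations are definable by Lemma~\ref{lem:post}(b). For these it is NP-hard
to distinguish $\OPT\ge1-\eps$ from $\OPT\le1/2+\eps$~\cite{Hastad}, and
Lemma~\ref{lem:transfer} applies once more.
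\end{proof}

\begin{corollary}[Horn clauses and packing inequalities]
The language of all Horn clauses and all inequalities
$\sum_ic_ix_i\le T$ with $c_i,T\ge0$ has uniform loss
$O(1/\log(1/\eps))$, with an absolute constant.
\end{corollary}
\begin{proof}
Every nonempty minor is again a Horn clause or such an inequality. The
relation $\AND_2$ is neither. Nor is $\TR_2$, since no linear inequality
defines it: its members $0011,1100$ and its nonmembers $0101,1010$ have the
same midpoint. Apply Theorem~\ref{thm:S} with $k=2$.
\end{proof}

\begin{corollary}[Closure properties do not suffice]\label{cor:clones}
Assume UGC. The language of Horn relations defined by one linear inequality
has an arity barrier. So does every nontrivial language consisting of all
nonempty relations preserved by a given set of operations.
\end{corollary}
\begin{proof}
The first language contains every $\AND_k$ and $\NAND_k$. The second
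contains the Horn ladders $\bigwedge_{i\le k}(x_{2i-1}=x_{2i})$, which
every operation preserves. Apply Proposition~\ref{prop:ladder} and
Lemma~\ref{lem:transfer}.
\end{proof}

\begin{remark}[Quantifiers and limits of the conclusion]
The upper bounds give one algorithm for the whole language. If
$\mathrm{NP}\not\subseteq\mathrm{BPP}$, a barrier excludes even a common
loss function achieved by separate algorithms for the finite sublanguages.
Indeed, choose $\eps$ with $g(\eps)<\gamma/3$ and apply Markov's
inequality. The two notions of arity-independent robustness therefore
coincide under our hardness assumptions. We do not determine the best
exponent in part~(i), the dependence on the arity in part~(iii), or the
classification over larger domains.
\end{remark}

\clearpage
\part{Combinatorial foundations: thresholds without tribes}\label{part:two}

We now prove Theorem~\ref{thm:input}. The main work concerns an arbitrary
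\emph{up-set} $\F\subseteq2^V$, that is, a family of subsets of a finite
set closed under taking supersets. In the application, its members are sets
of false variables.

\section{Thinning sunflowers}\label{sec:sunflowers}

Fix $t\ge2$. Say that $\F$ \emph{contains $t$ tribes} if there are pairwise
disjoint sets $B$ and $E_{rc}$, for $r,c\in[t]$, such that for every
$P\subseteq[t]^2$,
\begin{equation}\label{eq:tribes}
 B\cup\bigcup_{(r,c)\in P}E_{rc}\in\F
 \quad\Longleftrightarrow\quad
 P\text{ contains a full row }\{r\}\times[t].
\end{equation}
Otherwise call $\F$ \emph{$t$-free}. A \emph{sunflower} in $\F$ consists of
a core $B$ and petals $E_1,\dots,E_m$, pairwise disjoint and possibly
empty, with $B\cup E_r\in\F$ for every $r$. Its \emph{thinning at rate
$\rho$} is the random set that contains $B$ and contains each element of
the petals independently with probability $\rho$.

\begin{lemma}[One thinning step]\label{lem:onestep}
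Let $\F$ be a $t$-free up-set. The thinning at rate $1-1/t$ of a sunflower
with $t$ petals belongs to $\F$ with probability at least $t^{-t}$.
\end{lemma}
\begin{proof}
Color the elements of the petals independently and uniformly from $[t]$.
Let $E_{rc}$ be the part of $E_r$ with color $c$. For each of the $t^t$
maps $f:[t]\to[t]$, the set
\[
 Z_f=B\cup\bigcup_r\bigl(E_r\setminus E_{r,f(r)}\bigr)
\]
is distributed as the thinning. If the lemma failed, some coloring would
have $Z_f\notin\F$ for every $f$. A pattern $P$ without a full row gives a
subset of some $Z_f$. A pattern with a full row gives a superset of some
$B\cup E_r$. So~\eqref{eq:tribes} would hold, a contradiction.
\end{proof}

This weak statement can be iterated, because successful thinnings of
disjoint groups of petals form a new sunflower.

\begin{lemma}[Thinning at a polynomial rate]\label{lem:thin}
There are $\alpha>0$ and $m_*$, depending only on $t$, with the following
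property. For every real $m\ge m_*$ and every sunflower with at least $m$
petals in a $t$-free up-set $\F$, the thinning at rate $m^{-\alpha}$
belongs to $\F$ with probability at least $1-1/m$.
\end{lemma}
\begin{proof}
Put $\rho=1-1/t$, $p=t^{-t}/2$ and $b=4t^{t+1}$, so that $bp=2t$. We claim
that with $b^h$ petals, the thinning at rate $\rho^h$ belongs to $\F$ with
probability at least $p$. This is clear for $h=0$.

For $h\ge1$, split the petals into $b$ equal groups and thin at rate
$\rho^{h-1}$. Call a group successful if its surviving elements, together
with the core, form a member of $\F$. The groups succeed independently,
each with probability at least $p$. Chebyshev's inequality for a binomial
variable of mean $2t$ shows that fewer than $t$ succeed with probability at
most $2t/(t+1)^2\le1/2$. The surviving parts of $t$ successful groups are
the petals of a sunflower. By Lemma~\ref{lem:onestep}, a further thinning
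at rate $\rho$ leaves a member of $\F$ with probability at least $t^{-t}$.
This proves the claim.

Now let $h=\lfloor\frac12\log_bm\rfloor$ and use $b^h$ disjoint groups of
$b^h$ petals. At rate $\rho^h$, all groups fail with probability at most
$\exp(-pb^h)\le\exp(-p\sqrt m/b)$, which is at most $1/m$ for large $m$.
For large $m$ we also have $h\ge\frac14\log_bm$. Hence
$\rho^h\le m^{-\alpha}$ with $\alpha=\frac14\log_b(1/\rho)$.
\end{proof}

\section{From marginals to independent sampling}\label{sec:threshold}

Independent samples from a distribution with small marginals need not be
disjoint. Their overlaps, however, have much smaller marginals. We move the
overlaps into the core, replace the petals by an independent sample, and
repeat the argument on the overlaps.

\begin{theorem}[Thresholds of tribes-free families]\label{thm:threshold}
For every $t\ge2$ there are $C\ge1$ and a rational $a\in(0,1]$ with the
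following property. Let $\F\subseteq2^V$ be a $t$-free up-set, and suppose
that a random member $S$ of $\F$ satisfies $\Pr[i\in S]\le u_i$ for all
$i$. Let $\lambda>0$, and let $Z$ contain each $i$ independently with
probability at least $\min\{1,\lambda u_i^a\}$. Then
\[
 \Pr[Z\notin\F]\le2^{-\lfloor\lambda/C\rfloor}\le C/\lambda.
\]
\end{theorem}
\begin{proof}
We may assume $u_i\le1$. Take $\alpha,m_*$ from Lemma~\ref{lem:thin}, and
choose $m_0\ge\max\{m_*,8\}$ with $m_0^{\alpha/2}\ge2$. Put
$m_{j+1}=m_j^{3/2}$ and
\[
 H_j=\{i:u_i>m_j^{-15}\},\qquad B_0=\{i:u_i>m_0^{-6}\}.
\]
Let $N_j$ contain each element of $H_j$ with probability $m_j^{-\alpha}$,
with all choices independent, and set $B_{j+1}=B_j\cup N_j$. Call a fixed
set $B$ \emph{$j$-completable} if there is a random set $T$ such that
$B\cup T\in\F$ always and
\begin{equation}\label{eq:invariant}
 \Pr[i\in T]\le\min\{m_j^{-6},\,m_j^4u_i\}\qquad(i\in V).
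\end{equation}
The random set $S\setminus B_0$ shows that $B_0$ is $0$-completable.

\emph{The inductive step.} We claim that if $B$ is $j$-completable, then
$B\cup N_j$ is $(j+1)$-completable with probability at least $1-2/m_j$.
Write $m=m_j$ and $M=\lceil m\rceil$. Draw independent copies
$T_1,\dots,T_M$ of $T$, independently of $N_j$. Let $T'$ consist of the
elements that lie in at least two copies, together with the elements
outside $H_j$ that lie in at least one. The sets $T_r\setminus(B\cup T')$
are disjoint subsets of $H_j$, and they are the petals of a sunflower with
core $B\cup T'$. By Lemma~\ref{lem:thin}, the event
\[
 \mathcal E=\{B\cup N_j\cup T'\in\F\}
\]
has probability at least $1-1/m$. By Markov's inequality,
$\Pr[\mathcal E\mid N_j]\ge1/2$ with probability at least $1-2/m$.

Fix such an $N_j$ and condition $T'$ on $\mathcal E$. This at most doubles
its marginals. For every $i$, the new marginal is at most
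\[
 2Mm^4u_i\le m^6u_i=m_{j+1}^4u_i.
\]
If $i\notin H_j$, this is at most $m^{-9}=m_{j+1}^{-6}$. If $i\in H_j$, the
element must lie in two copies, so its new marginal is at most
$M(M-1)m^{-12}\le m^{-9}$. Thus~\eqref{eq:invariant} holds at stage $j+1$,
proving the claim.

\emph{Termination.} Choose $J$ with $|V|m_J^{-6}<1$. A $J$-completable set
belongs to $\F$, because its random completion is empty with positive
probability. Since $\sum_j2/m_j\le4/m_0\le1/2$, we have
$\Pr[B_J\in\F]\ge1/2$.

\emph{The sampling probabilities.} The events $i\in B_J$ are independent.
Choose a positive rational $a\le\min\{1,\alpha/15\}$ and put
$C=\max\{2,m_0^{6a}\}$. For $i\in B_0$ we have $1\le Cu_i^a$. The numbers
$m_j^{-\alpha}$ decrease by a factor of at least two at each step, so for
$i\notin B_0$,
\[
 \Pr[i\in B_J]\le\sum_{j:\,m_j^{-15}<u_i}m_j^{-\alpha}
 \le2u_i^{\alpha/15}\le Cu_i^a.
\]
Consequently $Z$ can be coupled to contain the union of
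$\lfloor\lambda/C\rfloor$ independent copies of $B_J$. This gives the first
inequality. The second follows from
$2^{\lfloor x\rfloor}\ge\lfloor x\rfloor+1>x$.
\end{proof}

\begin{remark}[The hypothesis and the exponent]
The up-set generated by $m$ disjoint sets of size $w$ supports marginals
$1/m$. Sampling at a common rate must use a rate of order $m^{-1/w}$ to
succeed with probability $1/2$. Letting $w$ grow shows that some tribes
must be excluded. For $w=t-1$ the family is $t$-free, so the exponent
necessarily satisfies $a\le1/(t-1)$.
\end{remark}

\section{From Horn relations to monotone families}\label{sec:horn}

The consistent sets of a Horn relation need not form a minor of it. It
remains to show that tribes among the consistent sets produce a tribes
minor of the relation itself.

\begin{lemma}[Extracting a tribes minor]\label{lem:extract}
Let $R\subseteq\{0,1\}^V$ be a nonempty Horn relation with neither $\AND_k$
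nor $\TR_k$ as a minor. Then the up-set
\[
 \F=\{Z\subseteq V:V\setminus Z\text{ is consistent}\}
\]
is $t$-free for $t=k^22^{k^2}$.
\end{lemma}
\begin{proof}
Suppose that $B$ and the blocks $E_{rc}$ satisfy~\eqref{eq:tribes}. Let $A$
be the complement of $B\cup\bigcup_{r\le k,\,c\le t}E_{rc}$. For each
$r\le k$, independently select a uniformly random sequence
$F_{r1},\dots,F_{rk}$ of distinct blocks from row $r$. For
$P\subseteq[k]^2$ put
\[
 X_P=A\cup\bigcup_{(r,c)\in P}F_{rc}.
\]
By~\eqref{eq:tribes}, $X_P$ is consistent exactly when $P$ is disjoint from
some row of $[k]^2$.

Fix such a $P$ and condition on the blocks selected at its positions. This
determines $\partial X_P$, which has fewer than $k$ elements by
Lemma~\ref{lem:closure}(c). Each of them lies in one of the other selected
blocks with probability at most $k/t$. Since $2^{k^2}(k-1)k/t<1$, there is
a selection for which no $\partial X_P$ meets a selected block.

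For this selection, substitute $1$ on $A$, substitute a single variable
$x_{rc}$ on each $F_{rc}$, and quantify the remaining coordinates. Consider
the assignment whose true variables are indexed by $P$. If $P$ meets every
row, then $X_P$ is inconsistent and the assignment is not in the minor.
Otherwise $\cl(X_P)$ witnesses that it is. The minor is therefore $\TR_k$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:input}]
The up-set $\F$ of Lemma~\ref{lem:extract} is $t$-free, with $t$ depending
only on $k$. The zero set of every tuple of $R$ belongs to $\F$, so the
given distribution yields a random member of $\F$ with marginals at most
$u_i$. The deleted set belongs to $\F$ exactly when the remaining set is
consistent. Theorem~\ref{thm:threshold} gives the required bound.
\end{proof}

\clearpage
\phantomsection
\end{document}
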